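\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tw}{\tilde\omega}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pin}{\Psi_{\rm in}}

\begin{document}
\title{Boltzmann echoes from finite central charge in the Kerr/CFT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum structure near the horizon of a Kerr black hole would produce echoes in the ringdown. Dey and Afshordi reproduced these echoes in the Kerr/CFT correspondence at low frequency, with the temperature that appears in the reflectivity left as a free parameter. In this paper we fix this temperature from the dependence of the two-point function on the central charge $c$. If the $1/c$ correction has a definite sign and the echo arrives at the scrambling time, we prove that the reflectivity is at most the Boltzmann factor $e^{-|\omega-m\Omega_H|/2T_H}$ at every frequency. If the echo also has a convergent $1/c$ expansion, we prove that it either vanishes or has exactly the Boltzmann exponent, and we give a sharp bound on the deviation. We verify these assumptions for an infinite family of local, lossless modifications of the Kerr wave equation, without a low frequency approximation. The member of the family that is linear in $1/c$ is exactly Boltzmann and saturates both bounds. It determines the phase of the reflectivity, and gives the dual two-point function in closed form.
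\end{abstract}

\maketitle

\section{Introduction}

The ringdown of a compact object depends on the boundary condition at its horizon. If quantum gravity replaces the horizon by a partially reflective structure, the black hole becomes an exotic compact object (ECO), and its ringdown is followed by a train of echoes \cite{CFP,ADA,review}. Two quantities control this signal. The first is the delay $\Delta t$ between echoes, which for Planckian structure is the scrambling time \cite{SA}. The second is the reflectivity $\R$. A widely used model is the generalized Boltzmann reflectivity
\begin{equation}\label{boltz}
|\R|=e^{-|\tw|/2\gamma T_H},\qquad \tw=\omega-m\Omega_H ,
\end{equation}
where $T_H$ and $\Omega_H$ are the temperature and angular velocity of the horizon. The value $\gamma=1$ was obtained in \cite{OWA} from detailed balance, from CP symmetry, and from a particular viscous wave equation. Other models give other values of $\gamma$ \cite{OA,OTA}, or a power law prefactor \cite{Chua}. It was recently shown that no causal surface has the Boltzmann modulus at all frequencies, whatever its phase \cite{Kaminaga}. One would therefore like to know which properties of a quantum horizon imply \eqref{boltz}, and what fixes $\gamma$.

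The Kerr/CFT correspondence \cite{GHSS,CMS} is a natural setting for this question. Dey and Afshordi \cite{DA} proposed that an ECO is dual to a conformal field theory (CFT) with finite size or finite $N$ effects. They summed the thermal two-point function over images with a complex period, and matched the quasi normal modes (QNMs) and absorption cross-section of the ECO for $\omega M\ll1$. The real part of the period, a length $L$, was fitted to the delay. The imaginary part was set by a parameter $\mathbf a=1/2\gamma$, interpreted as an entry of a modular transformation. The construction has been extended to other backgrounds and higher spins \cite{Sakti,Djogama}, with $\mathbf a$ still free. Exact connection formulae for ECOs are also known \cite{Consoli}, but they take the boundary condition as input. The modular interpretation cannot fix $\mathbf a$. The Boltzmann value $1/2$ is not an integer, and for integer $\mathbf a$ and integer conformal weights the imaginary shift is a period of the summand.

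In this paper we replace the modular argument by analyticity in the coupling $\epsilon\propto1/c$. We assume that the finite $c$ correction to the retarded function has a definite sign, that the echo is delayed by the scrambling time, and that its expansion in $1/c$ converges at early times. We prove that a nonzero reflectivity must then satisfy
\begin{equation}\label{main}
|\R|=\exp\left[-\frac{|\tw|}{2T_H}-D(\tw)\right],\qquad D\ge0,\qquad
\int_{-\infty}^{\infty}\frac{D(\tw)\,d\tw}{\tw^2+(2\pi T_H)^2}<\infty .
\end{equation}
The Boltzmann factor is thus an upper bound at every frequency, and $\gamma=1$ is the only exponent allowed. The value $\mathbf a=1/2$ arises because reversing the sign of $\epsilon$ shifts the scrambling time by half a thermal period. We prove the three assumptions for an infinite family of near-horizon media. The simplest of these has $D=0$. It escapes the obstruction of \cite{Kaminaga} because it is not a surface, but has a tail falling off as the inverse square of the proper distance.

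Several ingredients have appeared before. Continuation around the horizon was used by Kuchiev \cite{Kuchiev} to argue for a Boltzmann reflectivity. It also relates reflection at high frequency to the black hole interior \cite{IL,interior}. The closest precursor of our lower bound is \cite{bound}, where it was argued that the high energy exponent is at most $1/2T_H$ for potentials that are periodic in imaginary distance and have inverse square poles. Our version needs no assumption on the singularities, allows any causal interior, and comes with a sharp constant. The Bessel solution of an exponential potential is classical, and its reflection amplitude is familiar from timelike Liouville theory \cite{GS,ST}. To our knowledge, the upper bound, the two-sided statement \eqref{main} and its realization in the Kerr/CFT correspondence are new.

In section \ref{eco} we introduce the ECO and compute its reflectivity, absorption and QNMs on the gravity side. In section \ref{cft} we derive \eqref{main} from the two-point function, and obtain the corrected sum over images. Section \ref{obs} describes the consequences for echo templates, and section \ref{disc} discusses the scope of the results. The estimates for the wave equation are proved in the appendices.

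\section{Kerr-like ECO with a near-horizon medium}\label{eco}

We take the exterior to be the Kerr spacetime with mass $M$ and angular momentum $J=aM$, where $0<a<M$. In Boyer-Lindquist coordinates we write $\rho^2=r^2+a^2\cos^2\theta$ and $\Delta=(r-r_+)(r-r_-)$, and define
\begin{equation}
\Omega_H=\frac{a}{2Mr_+},\qquad \kappa=2\pi T_H=\frac{r_+-r_-}{4Mr_+},\qquad z=\frac{r-r_+}{r-r_-},\qquad \sigma=\frac{\tw}{4\pi T_H}.
\end{equation}
We describe the quantum structure as a medium that corotates with the horizon. A massless scalar in this medium has the action
\begin{equation}\label{action}
I=-\frac12\int d^4x\sqrt{-g}\left[g^{\mu\nu}\partial_\mu\Phi\,\partial_\nu\Phi-\frac{(2Mr_+)^2}{\rho^2\Delta}\,\chi\!\left(\frac{\epsilon}{z}\right)(\partial_t\Phi+\Omega_H\partial_\phi\Phi)^2\right].
\end{equation}
The susceptibility $\chi$ is switched off outside a fixed surface $z=z_m<1$. On the axis, the proper distance $d$ from the horizon obeys $d^2\simeq8Mr_+z$. Hence the argument of $\chi$ is
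\begin{equation}\label{eps}
y=\frac{\epsilon}{z}\simeq\frac{\ell^2}{d^2},\qquad \epsilon=\frac{\ell^2}{8Mr_+}\ll1 ,
\end{equation}
where $\ell$ is a length of the order of the Planck length $l_p$. The theory is local and lossless. For $\chi\ge0$ the medium slows waves down, so signals stay inside the Kerr light cone. We consider the family
\begin{equation}\label{chi}
\chi(y)=\alpha y+\int\frac{y\,d\mu(\xi)}{1+\xi y},\qquad \chi_1\equiv\chi'(0)>0 ,
\end{equation}
where $\alpha\ge0$ and $\mu$ is any finite positive measure with compact support in $(0,\infty)$. This is a positive superposition of $\ell^2/d^2$ corrections, centred on the horizon or slightly behind it. Every such $\chi$ is analytic for $|\arg y|<\pi$ and near $y=0$, and has $\im\chi>0$ for $\im y>0$.

The wave equation separates as in Kerr. For $\Phi=e^{i(m\phi-\omega t)}S_{lm}(\theta)\Psi(z)$, the radial equation is
\begin{equation}\label{radial}
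(z\partial_z)^2\Psi+\left[\sigma^2+W(z)+\sigma^2\chi(\epsilon/z)\right]\Psi=0,\qquad
\sigma^2+W=\frac{[\omega(r^2+a^2)-am]^2-\Delta\Lambda_{lm}}{(r_+-r_-)^2},
\end{equation}
where $\Lambda_{lm}$ is the separation constant. The function $W$ is analytic for $|z|<1$, vanishes at $z=0$, and is real for real $\omega$ and $z$. We denote by $\Pin\sim z^{-i\sigma}$ the ingoing solution of the unmodified equation. Unless stated otherwise, $\omega$ is real and $\sigma\neq0$.

\subsection{Reflectivity}\label{refl}

In the limit $\epsilon\to0$ at fixed $y$, equation \eqref{radial} becomes
\begin{equation}\label{inner}
\ddot\psi+\sigma^2[1+\chi(y)]\psi=0 ,
\end{equation}
where a dot denotes $y\partial_y$. We require that no wave comes out of the interior. As $y\to\infty$ this selects
\begin{equation}\label{ingoing}
\psi\propto y^{-1/4}e^{2i\sigma\sqrt{\alpha y}}\quad(\alpha>0),\qquad\qquad \psi\propto y^{i\nu\sigma},\quad \nu=\sqrt{1+\chi(\infty)}\quad(\alpha=0).
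\end{equation}
For $\sigma>0$ these asymptotic forms hold throughout $0\le\arg y\le\pi$ \cite{Olver}. The reflectivity is read off outside the medium:
\begin{equation}\label{Rdef}
\psi= y^{i\sigma}+\R\,y^{-i\sigma}+O(y),\qquad y\to0 .
\end{equation}
The incident coefficient can be normalized to one because the inward flux is conserved and nonzero. Complex conjugation gives $\R(-\sigma)=\overline{\R(\sigma)}$.

Let $\sigma>0$, and follow $\psi$ along the ray $\arg y=\vartheta$, with $0<\vartheta<\pi$. The current $j=\im(\bar\psi\dot\psi)$ obeys
\begin{equation}\label{flux}
\frac{dj}{d\ln|y|}=-\sigma^2\,\im\chi\,|\psi|^2\le0 .
\end{equation}
By \eqref{ingoing}, its limit as $|y|\to\infty$ is non-negative. Its limit as $|y|\to0$ is therefore non-negative too, and by \eqref{Rdef} this limit equals $\sigma(e^{-2\sigma\vartheta}-|\R|^2e^{2\sigma\vartheta})$. Letting $\vartheta\to\pi$, we find for every medium in \eqref{chi}
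\begin{equation}\label{ceil}
|\R|\le e^{-2\pi|\sigma|}=e^{-|\tw|/2T_H}.
\end{equation}

The bound is attained by $\chi=y$, which we call the Liouville wall. The ingoing solution is then the Bessel function $K_{2i\sigma}(-2i\sigma\sqrt y)$. For small argument,
\begin{equation}
2K_{2i\sigma}(X)\simeq\Gamma(2i\sigma)(X/2)^{-2i\sigma}+\Gamma(-2i\sigma)(X/2)^{2i\sigma},
\end{equation}
and comparison with \eqref{Rdef} gives
\begin{equation}\label{RL}
\R_{\rm Liou}=-(-i\sigma)^{-4i\sigma}\,\frac{\Gamma(1+2i\sigma)}{\Gamma(1-2i\sigma)}
=-e^{-|\tw|/2T_H}\,|\sigma|^{-4i\sigma}\,\frac{\Gamma(1+2i\sigma)}{\Gamma(1-2i\sigma)} .
\end{equation}
The modulus is exactly Boltzmann at all frequencies, including the absolute value in the exponent.

A second solvable case is the smooth step $\chi=(\nu^2-1)y/(1+y)$, for which \cite{LL}
\begin{equation}
|\R|=\frac{\sinh\pi(\nu-1)\sigma}{\sinh\pi(\nu+1)\sigma}.
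\end{equation}
This lies strictly below \eqref{ceil} and is asymptotic to it at high frequency. We will show in section \ref{lower} that every medium in the family has the same exponent.

\subsection{Scattering}

Outside $z_m$ the field obeys the Kerr equation, so $\Psi\propto\Pin+\R_\epsilon\bar\Psi_{\rm in}$ for some number $\R_\epsilon$. In Appendix \ref{match} we prove that
\begin{equation}\label{Reps}
\R_\epsilon=e^{i\tw\Delta t}\,\R+O(\sqrt\epsilon),\qquad \Delta t=\frac{1}{2\pi T_H}\ln\frac1\epsilon ,
\end{equation}
uniformly on compact frequency intervals with $\sigma\ne0$. No assumption on $\omega M$ is made.

For $\omega\neq0$, write $\Pin\simeq r^{-1}(A_{\rm in}e^{-i\omega r^*}+A_{\rm out}e^{i\omega r^*})$ at infinity, with $r^*$ the tortoise coordinate. Mode stability on the real axis gives $A_{\rm in}\neq0$ \cite{SR}. Define $r_K=-\bar A_{\rm out}/A_{\rm in}$, so that the Kerr absorption probability is $P_K=1-|r_K|^2$. The medium multiplies the absorbed flux by $1-|\R_\epsilon|^2$ and the incoming amplitude by $1-r_K\R_\epsilon$. The absorption probability, to which the partial cross-section is proportional, is therefore
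\begin{equation}\label{abs}
P=P_K\,\frac{1-|\R_\epsilon|^2}{|1-r_K\R_\epsilon|^2}.
\end{equation}
This is the standard multiple reflection formula \cite{Mark}, with the reflectivity now computed from \eqref{action}.

\subsection{Quasi normal modes}

The QNMs are the roots of $r_K\R_\epsilon=1$, continued to complex $\omega$. Consider a compact interval on which $\omega$, $\sigma$ and $r_K\R$ do not vanish, and write $r_K\R=e^{i\delta(\omega)-\eta(\omega)}$ there. Let $\omega_n^{0}$ be the real solutions of $\tw\Delta t+\delta(\omega)=2\pi n$ in this interval.

The estimate \eqref{Reps} remains valid for $\im\omega=O(1/\Delta t)$. Setting $\omega=\omega_n^0+\zeta/\Delta t$, the QNM condition becomes $e^{i\zeta-\eta(\omega_n^0)}=1+O(1/\Delta t)$. By Rouch\'e's theorem it has a single root near $\zeta=-i\eta(\omega_n^0)$. With $D$ defined by the first equation in \eqref{main}, we get
\begin{equation}\label{qnm}
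\omega_n=\omega_n^0-\frac{i}{\Delta t}\left[\frac{|\tw|}{2T_H}+D-\frac12\ln(1-P_K)\right]_{\omega=\omega_n^0}+O(\Delta t^{-2}).
\end{equation}
The general form of this spectrum is known \cite{WOA,OTA}. Here $D\ge0$ for the whole family, while for the Liouville wall $D=0$ and $\delta$ is fixed by \eqref{RL}.

\section{Boltzmann reflectivity from the dual CFT}\label{cft}

\subsection{Hidden conformal symmetry and the round trip factor}

For $\omega M\ll1$ and $\omega r\ll1$, the Kerr wave operator reduces to an $SL(2,R)$ Casimir \cite{CMS}. The dual CFT has central charge $c=12J$, and the temperatures, frequencies and conformal weight are
\begin{equation}
T_{L,R}=\frac{r_+\pm r_-}{4\pi a},\qquad \omega_L=2M\omega,\qquad \omega_R=2\sigma-\omega_L,\qquad h=l+1 .
\end{equation}
In this region $W$ reduces to $\omega_L\omega_R\,z/(1-z)-h(h-1)z/(1-z)^2$, and
\begin{equation}\label{hyp}
\Pin=z^{-i\sigma}(1-z)^h\,{}_2F_1(h-i\omega_L,h-i\omega_R;1-2i\sigma;z)
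\simeq\frac{\Gamma(2h-1)\Gamma(1-2i\sigma)}{\Gamma(h-i\omega_L)\Gamma(h-i\omega_R)}\,(1-z)^{1-h},
\end{equation}
where the last form holds as $z\to1$.

We identify the retarded two-point function with the response at the matching surface, $G=-z\partial_z\Psi/\Psi$ at $z=z_m$. For the black hole we call it $G_0$. Flux conservation gives $\im G_0=\sigma/|\Pin(z_m)|^2$. With \eqref{hyp} this becomes the thermal CFT result
\begin{equation}\label{rho0}
\im G_0\propto\sinh\pi(\omega_L+\omega_R)\,\big|\Gamma(h+i\omega_L)\Gamma(h+i\omega_R)\big|^2 .
\end{equation}
The definitions of $G$ and $G_0$ make sense at any frequency. We will use the approximation \eqref{hyp} again only in section \ref{closed}.

For any retarded function $G$ we define the round trip factor
\begin{equation}\label{q}
q=\frac{G-G_0}{G-\bar G_0}.
\end{equation}
It is unchanged if $G$ and $G_0$ are rescaled by the same real factor or shifted by the same real contact term. We have $|q|\le1$ precisely when $\im G/\im G_0\geq0$, which is the positivity required by unitarity. Solving for $G$, we obtain
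\begin{equation}\label{images}
G=G_0+2i\,\im G_0\,\frac{q}{1-q},\qquad \im G=\im G_0\,\frac{1-|q|^2}{|1-q|^2}.
\end{equation}
The expansion in powers of $q$ is the sum over echoes. The second equation has the form found in \cite{DA}, but it holds for every $G$. The task for the dual theory is thus to determine $q$. For the ECO of section \ref{eco}, substituting $\Psi\propto\Pin+\R_\epsilon\bar\Psi_{\rm in}$ gives
\begin{equation}\label{qR}
q=-\R_\epsilon\,\bar\Psi_{\rm in}(z_m)/\Pin(z_m).
\end{equation}

\subsection{The dual CFT at finite central charge}

The entropy is $S_{BH}=2\pi Mr_+/l_p^2=\pi^2c\,(T_L+T_R)/3$. The parameter \eqref{eps} is therefore a $1/c$ coupling:
\begin{equation}\label{epsc}
\epsilon=\frac{3\,(\ell/l_p)^2}{4\pi c\,(T_L+T_R)} .
\end{equation}
We now set the bulk model aside. Let $G(\omega;\epsilon)$ be the retarded function, at fixed $l$ and $m$, of a large $c$ effective theory in which individual energy levels are not resolved. We make three assumptions.

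\medskip\noindent
(i) \emph{Passivity in the coupling.} For each real $\tw>0$, the function $G$ is continuous on $\{0<|\epsilon|\le\epsilon_0,\ 0\le\arg\epsilon<\pi\}$, is analytic in the interior, and has $\im G\ge0$. For $\tw<0$ the same holds with the signs of $\arg\epsilon$ and $\im G$ reversed.

\medskip\noindent
(ii) \emph{Logarithmic delay.} There is a rate $\lambda>0$ such that, for each real $\tw\ne0$, the limit
\begin{equation}\label{qhat}
\hat q=\lim_{\epsilon\to0^+}e^{-i\tw\Delta t}\,q,\qquad \Delta t=\lambda^{-1}\ln(1/\epsilon),
\end{equation}
exists. The delay is the scrambling time when $\lambda=2\pi T_H$. Following \eqref{qR}, we define the reflectivity by removing the known Kerr phase: $\R=-\hat q\,\Pin/\bar\Psi_{\rm in}$.

\medskip\noindent
(iii) \emph{Convergent $1/c$ expansion.} There is a time $t_0$ such that the echo profile has a convergent expansion
\begin{equation}\label{series}
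E(t)\equiv\int\frac{d\tw}{2\pi}\,\R\,e^{-i\tw t}=\sum_{k\ge1}E_k\,e^{k\lambda t},\qquad t<t_0 .
\end{equation}

\medskip
Assumption (i) expresses that the correction has a definite sign. Suppose the large $c$ fields obey $(\mathcal K-\epsilon\mathcal V)\varphi=f$, with $\mathcal V\ge0$ and $\im\mathcal K\le0$. Then the response $G=\langle f,\varphi\rangle$ satisfies
\begin{equation}
\im G=\im\epsilon\,\langle\varphi,\mathcal V\varphi\rangle-\langle\varphi,(\im\mathcal K)\varphi\rangle\ge0\qquad\text{for }\im\epsilon\ge0 .
\end{equation}
Each term of \eqref{chi} is of this type, since $\epsilon\Psi^2/(z+\xi\epsilon)$ results from eliminating an auxiliary field $\varphi$ in $\epsilon(\Psi-\varphi)^2/z+\varphi^2/\xi$. Assumption (iii) says that the delayed echo $E(t-\Delta t)$ is a power series in $\epsilon e^{\lambda t}$. This is the variable that organizes out-of-time-order correlators at large $c$ \cite{RS}.

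All three assumptions hold, with $\lambda=2\pi T_H$, for every medium in \eqref{chi}. We prove (i) and (ii) in Appendix \ref{match}. We prove (iii) in Appendix \ref{analytic}, where we also find $E_1=-\kappa\chi_1/4\neq0$.

\subsection{The upper bound}\label{upper}

\emph{Under assumptions (i) and (ii), for every real $\tw\neq0$,}
\begin{equation}\label{thm1}
|\R|\le e^{-\pi|\tw|/\lambda}.
\end{equation}
\emph{Suppose in addition that $q$ extends continuously to $\epsilon<0$, and that the limit \eqref{qhat} exists there, with $|\epsilon|$ in place of $\epsilon$. Calling this limit $\hat q_-$, we have}
\begin{equation}\label{flip}
\hat q=e^{-\pi|\tw|/\lambda}\,\hat q_- .
\end{equation}
\emph{In particular, equality holds in \eqref{thm1} if the theory with the opposite sign of $\epsilon$ is lossless.}

To prove this, take $\tw>0$; the other sign follows by conjugation. By (i), $q$ is analytic and bounded by one in the upper half-disc. The same is true of
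\begin{equation}
F(\epsilon)=\epsilon^{i\tw/\lambda}\,q(\epsilon),\qquad |F|=e^{-\vartheta\tw/\lambda}\,|q|,\qquad \vartheta=\arg\epsilon .
\end{equation}
By (ii), $F\to\hat q$ along the positive axis.

We next show that $F$ has the same limit along every interior ray, which is Lindel\"of's theorem. Given $b>0$, choose $\epsilon_1$ so that $|F-\hat q|\le b$ on $(0,\epsilon_1]$. Since $|F-\hat q|\le2$ everywhere, the maximum principle for $\ln|F-\hat q|$ gives $|F-\hat q|\le b^{\,w}2^{1-w}$. Here $w$ is the harmonic measure of $(0,\epsilon_1)$ in the half-disc of radius $\epsilon_1$. Along a ray $w\to1-\vartheta/\pi>0$, and $b$ is arbitrary, so $F\to\hat q$.

It follows that $|\hat q|\le e^{-\vartheta\tw/\lambda}$ for every $\vartheta<\pi$, which proves \eqref{thm1}. Under the additional assumption, $F\to e^{-\pi\tw/\lambda}\hat q_-$ along the negative axis. The same argument carries this limit to the interior rays, which proves \eqref{flip}. Finally, a lossless theory has real $G$, so $|\hat q_-|=1$.

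Equation \eqref{flip} explains the complex period used in \cite{DA}. The ECO is the continuation of a perfect mirror under $\epsilon\to e^{\mp i\pi}\epsilon$. Since the delay is logarithmic in $\epsilon$, the continuation shifts it as
\begin{equation}
\Delta t\to\Delta t+\frac{i\pi}{\lambda}\operatorname{sgn}\tw=\Delta t+\frac{i}{2T_H}\operatorname{sgn}\tw\qquad(\lambda=2\pi T_H).
\end{equation}
This is the shift with $\mathbf a=1/2$. The mirror theory is only an auxiliary device at fixed real frequency. For the Liouville wall it has the real solution $K_{2i\sigma}(2|\sigma|\sqrt{|y|})$.

The same mechanism is at work in the viscous model of \cite{OWA}. For $\tw>0$, its near-horizon equation is \eqref{inner} with $1+\chi$ replaced by $(1-i\beta_0\tw\sqrt y)^{-1}$, where $\beta_0>0$ is a constant. This function has a positive imaginary part for $\im y>0$ and is real for $y<0$. Thus a dissipative medium and a lossless one are Boltzmann for the same reason.

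\subsection{The lower bound}\label{lower}

Let us write
\begin{equation}
|\R|=e^{-\pi|\tw|/\lambda-D(\tw)},\qquad \langle f\rangle=\frac1\pi\int_{-\infty}^\infty\frac{\lambda\,f(\tw)\,d\tw}{\tw^2+\lambda^2}.
\end{equation}
\emph{Under assumptions (i)--(iii), either $\R=0$ almost everywhere, or $D\ge0$ and $\langle D\rangle<\infty$. If $E_1\ne0$, then}
\begin{equation}\label{thm2}
0\le\langle D\rangle\le\ln\frac{\lambda}{e^2\,|E_1|\,e^{\lambda t_0}} .
\end{equation}
The deviation from the Boltzmann law is thus controlled by the first $1/c$ coefficient and the radius of convergence of the series.

The proof is an argument of Carlson type. By \eqref{thm1}, $D\ge0$ and $E$ is square integrable. Splitting the Fourier integral at any $t_1<t_0$ gives
\begin{equation}\label{split}
e^{-i\tw t_1}\R=\sum_{k\ge1}\frac{E_ke^{k\lambda t_1}}{k\lambda+i\tw}+\int_0^\infty E(t_1+t)\,e^{i\tw t}\,dt ,
\end{equation}
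where $\sum_k|E_k|e^{k\lambda t_1}<\infty$. The integral belongs to the Hardy space $H^2$ of the upper half-plane. Its boundary values are bounded, because the other two terms in \eqref{split} are bounded on the real axis. Being the Poisson integral of these values, it is bounded throughout the half-plane. The sum has simple poles at $\tw=ik\lambda$, which we cancel by defining
\begin{equation}
H(\tw)=e^{-i\tw t_1}\,\R\,\sinh(\pi\tw/\lambda).
\end{equation}

The function $H$ is analytic in the upper half-plane and obeys $|H|\le Ce^{\pi|\re\tw|/\lambda}$ there. In particular it is bounded on the imaginary axis. On the real axis,
\begin{equation}
|H|=\tfrac12\big(1-e^{-2\pi|\tw|/\lambda}\big)e^{-D}\le\tfrac12 .
\end{equation}
By the Phragm\'en-Lindel\"of principle in each quadrant, $H$ is bounded. A bounded analytic function either vanishes identically or has $\langle\ln|H|\rangle>-\infty$, and it obeys $\ln|H(i\lambda)|\le\langle\ln|H|\rangle$ \cite{Garnett}. The first fact gives $\langle D\rangle<\infty$ unless $\R=0$.

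To use the second fact, we read off $|H(i\lambda)|=\pi|E_1|e^{\lambda t_1}/\lambda$ from \eqref{split}. Binet's second formula for $\ln\Gamma(x)$, integrated by parts and evaluated at $x=1$, gives $\langle\ln(1-e^{-2\pi|\tw|/\lambda})\rangle=\ln2\pi-2$. Hence
\begin{equation}
\ln\frac{\pi|E_1|e^{\lambda t_1}}{\lambda}\le\ln\pi-2-\langle D\rangle ,
\end{equation}
and $t_1\to t_0$ yields \eqref{thm2}.

Setting $\lambda=2\pi T_H$, we have proved \eqref{main}. By dominated convergence, it implies
\begin{equation}\label{exponent}
\lim_{\Omega\to\infty}\frac1{\Omega^2}\int_{-\Omega}^{\Omega}\ln\frac1{|\R|}\,d\tw=\frac{1}{2T_H}.
\end{equation}
These statements hold unconditionally for every medium in \eqref{chi}. The exclusion of $\gamma<1$ does not need the sign assumption. Appendix \ref{other} proves it for arbitrary analytic corrections to the refractive index, damping and potential, in front of any causal interior.

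The constant in \eqref{thm2} is sharp. In terms of $p=-2i\sigma$, the amplitude \eqref{RL} is
\begin{equation}
\R_{\rm Liou}=-\frac{\pi p\,(p/2)^{2p}}{\Gamma(1+p)^2\sin\pi p}\simeq-\frac{(e/2)^{2p}}{2\sin\pi p}\qquad(|p|\to\infty,\ \re p\ge0).
\end{equation}
We may therefore shift the contour in \eqref{series} to $\re p=k+\frac12$ and let $k\to\infty$. The residues give
\begin{equation}\label{Eliou}
E(t)=\kappa\sum_{k\ge1}(-1)^k\,\frac{k\,(k/2)^{2k}}{(k!)^2}\,e^{k\kappa t},\qquad e^{\kappa t}<e^{\kappa t_0}=\frac{4}{e^2}.
\end{equation}
Since $E_1=-\kappa/4$, both sides of \eqref{thm2} vanish.

This equality also constrains the phase. It means that, for the Liouville wall and $t_1\to t_0$, the function $H$ is outer, that is, of minimum phase. The outer factor of a bounded analytic function is fixed by its modulus \cite{Garnett}. Hence any reflectivity with $D=0$ that obeys (iii) with $\lambda=\kappa$ equals \eqref{RL}, times a constant time shift, times an inner (causal, all-pass) function.

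Neither (i) nor (iii) can be dropped. For $\chi=y^\gamma$, the substitution $y\to y^{1/\gamma}$ in \eqref{inner} gives $\R=\R_{\rm Liou}(\sigma/\gamma)$, which has the modulus \eqref{boltz}. With $\lambda=\kappa$, the case $\gamma=2$ satisfies (iii) but not (i), and the case $\gamma=1/2$ satisfies (i) but not (iii). In these examples, $1/2\mathbf a$ is the power of $1/c$ at which the correction enters.

\subsection{Absorption and quasi normal modes from the dual CFT}\label{closed}

We can now write the two-point function of the minimum phase Boltzmann ECO. In the conformal region, \eqref{Reps}, \eqref{RL}, \eqref{hyp} and \eqref{qR} give, as $\epsilon\to0$,
\begin{equation}\label{qclosed}
q=e^{-\pi|\omega_L+\omega_R|}\,(\epsilon\sigma^2)^{-2i\sigma}\left[\frac{\Gamma(1+2i\sigma)}{\Gamma(1-2i\sigma)}\right]^2
\frac{\Gamma(h-i\omega_L)\,\Gamma(h-i\omega_R)}{\Gamma(h+i\omega_L)\,\Gamma(h+i\omega_R)} .
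\end{equation}
Inserting this in \eqref{images} gives the corrected sum over images. The spectral function is
\begin{equation}\label{final}
\im G\propto\sinh\pi(\omega_L+\omega_R)\,\big|\Gamma(h+i\omega_L)\Gamma(h+i\omega_R)\big|^2\;\frac{1-e^{-|\tw|/T_H}}{|1-q|^2}.
\end{equation}
At low frequency, $\Pin$ is a constant times a real Bessel function in the far region. Thus $r_K\simeq-\bar\Psi_{\rm in}/\Pin$ and $q\simeq r_K\R_\epsilon$, so \eqref{final} reproduces \eqref{abs}. The poles $q=1$ reproduce \eqref{qnm} with $P_K\to0$:
\begin{equation}
\tw_n\simeq\tw_n^0\left[1-\frac{i\operatorname{sgn}\tw_n^0}{2T_H\Delta t}\right],\qquad \arg q(\tw^0_n)\in2\pi\mathbb Z .
\end{equation}

These expressions have the form found in \cite{DA}, where the delay was $\Delta t=8\pi M^2L/a$. The two parameters of that work are now determined:
\begin{equation}\label{La}
\mathbf a=\frac12,\qquad L=\frac{1}{8\pi^2}\left(\frac1{T_L}+\frac1{T_R}\right)\ln\frac1\epsilon=\frac{1}{8\pi^2}\left(\frac1{T_L}+\frac1{T_R}\right)\big[\ln c+O(1)\big].
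\end{equation}
The constant reflection phase of \cite{DA} is replaced by the phase of \eqref{qclosed}, which does not require $|\sigma|\ll1$. Beyond $\omega M\ll1$, the Kerr factors change and one uses \eqref{abs} and \eqref{qnm}, but the reflectivity \eqref{RL} stays the same.

\section{Observable signatures}\label{obs}

The ratio of successive echo amplitudes is $|r_K\R|$. By \eqref{thm1} it is at most $\sqrt{1-P_K}\,e^{-|\tw|/2T_H}$. The Boltzmann template is therefore an upper envelope for every theory that obeys (i) and (ii) with the scrambling time delay. In particular, such a theory meets the ergoregion stability criterion $|r_K\R|<1$ \cite{OTA} wherever the Boltzmann membrane does.

Templates often combine the Boltzmann modulus with a constant phase, which is known not to be strictly retarded \cite{Abedi}. The profile $E(t)$ is then a Lorentzian, with a precursor falling as $t^{-2}$, and it violates (iii). The profile \eqref{Eliou} has the same modulus in frequency space, but its precursor is exponentially small. This precursor is ordinary reflection from the outer tail of the medium.

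The phase in \eqref{RL} gives the frequency dependent delay
\begin{equation}\label{delay}
\frac{d}{d\tw}\arg\big(e^{i\tw\Delta t}\R_{\rm Liou}\big)=\Delta t+\frac{1}{\pi T_H}\left[\re\frac{\Gamma'(1+2i\sigma)}{\Gamma(1+2i\sigma)}-\ln|\sigma|-1\right].
\end{equation}
It grows logarithmically near the superradiant threshold, and tends to the constant $\Delta t+t_0$ at high frequency. In the viscous model, the delay keeps decreasing logarithmically with frequency \cite{OWA}. The two models have identical moduli, so only the phase distinguishes them. The unknown ratio $\ell/l_p$ enters \eqref{delay} only as an additive constant.

\section{Discussion}\label{disc}

We have shown that the Boltzmann reflectivity follows from three properties of a finite $c$ correction to the two-point function. A definite sign and a logarithmic delay give an upper bound at every frequency. A convergent $1/c$ expansion gives the matching lower bound. The temperature in the reflectivity is then $\lambda/2\pi$, where $\lambda$ is the rate that sets the delay. For echoes at the scrambling time, it is the Hawking temperature. This fixes the parameter that was free in \cite{DA}, and relates the length $L$ of that work to the central charge. On the gravity side, the same law holds for an infinite family of local media, and the one linear in $1/c$ obeys it exactly.

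The scope of these results should be kept in mind. Assumptions (i)--(iii) are proved for the media \eqref{chi}, but not for a microscopic dual of Kerr, which is not known. Our argument does not show that echoes exist, since $\R=0$ is always allowed. The bulk calculation treats a test scalar, neglects backreaction, and is not uniform at $\tw=0$ or in the extremal limit. The arguments of sections \ref{upper} and \ref{lower} do not use the spin of the field, so they apply to any single channel that satisfies the assumptions. It would be interesting to construct the corresponding medium for gravitational waves, and to test (i) and (iii) in a microscopic model.

\appendix

\section{Matching and passivity in the Kerr background}\label{match}

We first prove \eqref{Reps}, which also establishes (ii). Let $\re\omega$ lie in a compact interval on which $\sigma\ne0$, and let $|\im\sigma|\le C/\ln(1/\epsilon)$. For complex $\omega$, the function $\bar\Psi_{\rm in}$ stands for the Kerr solution that behaves as $z^{i\sigma}$. The separation constant is analytic near the real $\omega$ axis.

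In the variable $y$, equation \eqref{radial} is \eqref{inner} with the extra term $W(\epsilon/y)\Psi$. Its coefficient is analytic in $\epsilon$ and is $O(1/y)$ at infinity, so it does not change the leading behaviour \eqref{ingoing}. The solution with this behaviour depends analytically on the parameters $(\omega,\epsilon)$ \cite{Olver}. Its value and derivative at $y=1$ therefore differ from those of $\psi$ by $O(\epsilon)$.

On the remaining interval $\epsilon\le z\le z_m$, we use variation of constants and write
\begin{equation}
\Psi=b_1z^{-i\sigma}+b_2z^{i\sigma},\qquad z\partial_z\Psi=-i\sigma\big(b_1z^{-i\sigma}-b_2z^{i\sigma}\big).
\end{equation}
The vector $b=(b_1,b_2)$ obeys
\begin{equation}
z\partial_zb=\frac{W+\sigma^2\chi}{2i\sigma}\begin{pmatrix}1&z^{2i\sigma}\\-z^{-2i\sigma}&-1\end{pmatrix}b .
\end{equation}
The matrix is uniformly bounded, by our restriction on $\im\sigma$. Also $|W|\le Cz$ and $0\le\chi(\epsilon/z)\le\chi_1\epsilon/z$. Hence $\int(|W|+\chi)\,dz/z$ is bounded uniformly in $\epsilon$, and Gronwall's inequality bounds all transfer matrices of this system.

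Now drop $W$ for $z<\sqrt\epsilon$, and drop $\chi$ for $z>\sqrt\epsilon$. The dropped terms have integral $O(\sqrt\epsilon)$, so $b(z_m)$ changes by $O(\sqrt\epsilon)$. At $z=\sqrt\epsilon$ we have
\begin{equation}
\epsilon^{-i\sigma}\psi=z^{-i\sigma}+\epsilon^{-2i\sigma}\R\,z^{i\sigma}+O(\sqrt\epsilon),\qquad \Pin=z^{-i\sigma}+O(\sqrt\epsilon),
\end{equation}
and the same estimates hold after applying $z\partial_z$. Therefore $\R_\epsilon=\epsilon^{-2i\sigma}\R+O(\sqrt\epsilon)$, which is \eqref{Reps}.

To prove (i), take real $\sigma>0$ and $0\le\arg\epsilon<\pi$. For $0<z\le z_m$, the point $y=\epsilon/z$ avoids the singularities of $\chi$, so $\Psi(z_m)$ and its derivative are analytic in $\epsilon$. Since $W$ is real, the inward current $j=-\im(\bar\Psi\,z\partial_z\Psi)$ obeys
\begin{equation}
z\partial_zj=\sigma^2\,\im\chi(\epsilon/z)\,|\Psi|^2 .
\end{equation}
For real $\epsilon$, it is a positive constant. For $\im\epsilon>0$, it is strictly increasing in $z$ and has a non-negative limit at $z=0$, by \eqref{ingoing}. In both cases $j(z_m)>0$. Thus $\Psi(z_m)\ne0$ and $\im G=j/|\Psi|^2>0$. The case $\sigma<0$ follows by complex conjugation.

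\section{The reflectivity at complex frequency}\label{analytic}

We will use the following consequence of the Phragm\'en-Lindel\"of principle, applied in each quadrant. Suppose that $H$ is analytic for $\im\sigma>0$, with $|H|\le Ce^{\tau|\sigma|}$. Suppose also that its boundary values obey $|H|\le C(1+|\sigma|)^n$ almost everywhere. Then
\begin{equation}\label{PL}
H(\sigma)\,e^{i\tau\sigma}\,(\sigma+i)^{-n}\quad\text{is bounded for }\im\sigma>0 .
\end{equation}
In particular, either $H\equiv0$ or $\int\ln|H|\,d\sigma/(1+\sigma^2)>-\infty$ \cite{Garnett}.

\subsection{Solutions outside the medium}

Consider the more general equation
\begin{equation}\label{general}
\ddot\psi+[\sigma^2+U]\psi=0,\qquad U=\sigma^2\chi(y)+2i\sigma g(y)-v(y).
\end{equation}
Here $\chi$, $g$ and $v$ are real on the real axis, analytic for $|y|\le y_2$, and zero at $y=0$. Fix $0<y_1<y_2$ such that $1+\chi>0$ on $[0,y_1]$. The Frobenius solutions $\psi_\pm=y^{\pm i\sigma}\sum_kf^\pm_ky^k$, with $f^\pm_0=1$, obey
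\begin{equation}\label{rec}
k(k\pm2i\sigma)f^\pm_k=-\sum_{n=1}^kU_nf^\pm_{k-n},\qquad |U_n|\le K^2y_2^{-n},\qquad K=C(1+|\sigma|),
\end{equation}
where $U_n$ are the Taylor coefficients of $U$. For $\im\sigma\ge0$, the solution $\psi_-$ has no poles, and $\psi_+$ has at most simple poles at $\sigma=ik/2$.

By induction in \eqref{rec}, followed by the Cauchy-Schwarz inequality,
\begin{equation}
\sum_{k\ge0}|f_k^\pm|y_2^k\le\prod_{k\ge1}\left(1+\frac{K^2}{k|k\pm2i\sigma|}\right)
\le\prod_{k\ge1}\left(1+\frac{K^2}{k^2}\right)^{1/2}\left(1+\frac{K^2}{|k\pm2i\sigma|^2}\right)^{1/2}.
\end{equation}
We have $\prod_k(1+K^2/k^2)\le e^{\pi K}$. For the lower sign, $|k-2i\sigma|\ge k$. For the upper sign, we stay outside the discs $|k+2i\sigma|<1/4$. On each side of $2\im\sigma$, the successive values of $|k+2i\sigma|$ are then at least $1/4,1,2,\dots$. In both cases the product is at most $e^{C(1+|\sigma|)}$.

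Multiplying $\psi_+$ by $\sinh2\pi\sigma$ removes its poles, and the maximum principle extends the bound into the discs. We conclude that at $y=y_1$ the functions
\begin{equation}\label{type}
\psi_-,\qquad\dot\psi_-,\qquad\psi_+\sinh2\pi\sigma,\qquad\dot\psi_+\sinh2\pi\sigma
\end{equation}
are analytic and bounded by $e^{C(1+|\sigma|)}$ for $\im\sigma\ge0$.

Everything behind $y_1$ can be described by a boundary condition $(1+S)\dot\psi=i\sigma(1-S)\psi$ at $y_1$. We call the interior causal if $S(\sigma)$ is bounded and analytic for $\im\sigma>0$. Imposing this condition on $\psi=\psi_++\R\psi_-$ gives
\begin{equation}\label{N}
N_++\R N_-=0,\qquad N_\pm=\big[(1+S)\dot\psi_\pm-i\sigma(1-S)\psi_\pm\big]_{y=y_1}.
\end{equation}

\subsection{Convergence of the $1/c$ expansion}

Let $g=v=0$, and let $\chi$ belong to \eqref{chi}. For any solution, define
\begin{equation}
\mathcal J=\re(i\bar\sigma\,\bar\psi\dot\psi)=\tfrac14\big(|\dot\psi-i\sigma\psi|^2-|\dot\psi+i\sigma\psi|^2\big).
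\end{equation}
For $\im\sigma\ge0$, the wave equation and $\chi\ge0$ give
\begin{equation}\label{J}
\dot{\mathcal J}=\im\sigma\,\big(|\dot\psi|^2+|\sigma|^2(1+\chi)|\psi|^2\big)\ge2\im\sigma\,|\mathcal J| .
\end{equation}

For $\im\sigma>0$ the ingoing solution \eqref{ingoing} decays at infinity, so it has $\mathcal J<0$. The same is true for real $\sigma\neq0$, because its flux is inward. Hence $S=(i\sigma\psi-\dot\psi)/(i\sigma\psi+\dot\psi)$ satisfies $|S|<1$. It is analytic for $\im\sigma>0$, and continuous up to the real axis away from $\sigma=0$.

For $\psi_-$, equation \eqref{J} shows that $\mathcal Jy^{-2\im\sigma}$ is non-decreasing. Its limit at $y=0$ is $|\sigma|^2$. Also $f_k^\pm=O(\sigma^2)$ for $k\ge1$, so $\dot\psi_\pm=O(\sigma)$ near $\sigma=0$. Together with \eqref{type}, this gives
\begin{equation}
|N_-|\ge|\dot\psi_--i\sigma\psi_-|-|\dot\psi_-+i\sigma\psi_-|\ge\frac{2\mathcal J}{|\dot\psi_-|+|\sigma\psi_-|}\ge|\sigma|\,e^{-C(1+|\sigma|)} .
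\end{equation}
Therefore $\R=-N_+/N_-$ is bounded near $\sigma=0$, and $\R\sinh2\pi\sigma$ is analytic and of exponential type in the upper half-plane. By \eqref{ceil}, this product is at most $1/2$ on the real axis. Then \eqref{PL} gives
\begin{equation}
|\R|\le\frac{e^{\tau\im\sigma}}{2|\sinh2\pi\sigma|}
\end{equation}
for some $\tau$.

We can now shift the Fourier contour in \eqref{series} to $\im\sigma=k/2+1/4$. The shifted integral is $O(e^{(\tau+2\kappa t)k/2})$, which tends to zero for $t<-\tau/2\kappa$. The poles at $\sigma=ik/2$ give the series \eqref{series} with $\lambda=\kappa$, and this proves (iii).

Finally, $f_1^+=-\sigma^2\chi_1/(1+2i\sigma)$. By \eqref{rec}, the residue of $\psi_+$ at $\sigma=i/2$ is a multiple of $\psi_-$. Near $p=-2i\sigma=1$ we thus have $\R\simeq\chi_1/[4(p-1)]$, which gives $E_1=-\kappa\chi_1/4$.

\subsection{Other near-horizon structures}\label{other}

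We return to \eqref{general}, with no sign condition on $\chi$, $g$ or $v$, and with any causal interior. We claim that if $|\R|\le Ce^{-2\pi|\sigma|}$ on the real axis, then either $\R=0$ almost everywhere or
\begin{equation}\label{szego}
\int\frac{\ln\big(|\R|e^{2\pi|\sigma|}\big)}{1+\sigma^2}\,d\sigma>-\infty .
\end{equation}
This excludes $0<|\R|\le Ce^{-|\tw|/2\gamma T_H}$ for every $\gamma<1$.

For real $|\sigma|\ge1$, the quantity $\mathcal E=|\dot\psi_-|^2+\sigma^2(1+\chi)|\psi_-|^2$ obeys
\begin{equation}
|\dot{\mathcal E}|\le C\big(|\dot\chi|+|g|+|v|\big)\mathcal E\le C'y\,\mathcal E ,
\end{equation}
and it tends to $2\sigma^2$ as $y\to0$. Hence $|N_-|\le C(1+|\sigma|)$ on the real axis. By \eqref{type}, the function $H=N_+\sinh2\pi\sigma$ is analytic and of exponential type. By \eqref{N}, on the real axis it obeys
\begin{equation}
|H|\le C(1+|\sigma|)\,|\R|\,e^{2\pi|\sigma|}\le C'(1+|\sigma|).
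\end{equation}
If $H\not\equiv0$, then \eqref{PL} makes $\ln|H|$ integrable against $d\sigma/(1+\sigma^2)$, and \eqref{szego} follows. If $H\equiv0$, then $N_+=0$. The solutions $\psi_\pm$ are independent for real $\sigma\ne0$, so $N_-\ne0$ there, and $\R=0$.

\end{document}
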